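\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\input cyracc.def
\font\tencyr=wncyr10
\def\sha{\text{\tencyr\cyracc{Sh}}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ff}{\mathfrak f}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{Class numbers and the Tate-Shafarevich group for elliptic curves
with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Given an elliptic curve $E/\Q$, write $g_{E/\Q}$ for the rank of $E(\Q)$,
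$N_E$ for the conductor, and $\sha(E/\Q)$ for the Tate-Shafarevich group,
which consists of the everywhere locally trivial classes in $H^1(\Q,E)$.
The $p$-primary part of $\sha(E/\Q)$ has a finite $\Z_p$-corank
$t_{E/\Q,p}$. Conjecturally this corank is always zero, but for curves of
rank at least two it is hard even to limit its growth with $p$. The main
theorem of Coates, Liang and Sujatha \cite{CLS2} is the following.

\begin{thm}\label{main}
Let $E/\Q$ have complex multiplication, and let $\epsilon>0$. Then
\begin{equation}\label{teq}
t_{E/\Q,p}\leq (1/2+\epsilon)p-g_{E/\Q}
\end{equation}
whenever $p$ is a prime of good ordinary reduction which is at least an
explicitly computable constant $c(E,\epsilon)$.
\end{thm}

\noindent Their proof has two stages. In \cite{CLS1}, the $\fp$-adic
$L$-function and Rubin's main conjecture are used to show that
$p^{g_{E/\Q}+t_{E/\Q,p}}$ divides a normalised Hecke $L$-value, and an
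estimate for this value gives \eqref{teq} with $1$ in place of $1/2$. In
\cite{CLS2}, the constant is halved by means of Katz's divisibilities of
the same value by supersingular primes, together with the distribution of
primes in arithmetic progressions. We know of no other proof, and this is
still the result quoted for large $p$ in Banwait's recent account
\cite[\S1.2]{B}. For arbitrary $E/\Q$, Geng and Zhai \cite[Cor.~1.5]{GZ}
have obtained a bound of the shape $\exp(p^\beta)$, also by Iwasawa theory.

\medskip

In this note we prove Theorem \ref{main} by a first descent and
Minkowski's bound, with no Iwasawa theory and no special values of
$L$-functions. The argument controls the whole group $\sha(E/\Q)[p]$ of
elements killed by $p$, and gives the constant in closed form.

\begin{thm}\label{strong}
Let $E/\Q$ have complex multiplication, and let $0<\epsilon\leq 1$. If $p$
is a prime of good ordinary reduction with
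$p\geq (16N_E/\epsilon^2)^{2/\epsilon}$, then
$$
g_{E/\Q}+\dim_{\Fp}\sha(E/\Q)[p]\leq (1/2+\epsilon)p.
$$
\end{thm}

\noindent This contains Theorem \ref{main}, because
$t_{E/\Q,p}\leq\dim_{\Fp}\sha(E/\Q)[p]$, and one may take
$c(E,\epsilon)=c(E,1)$ when $\epsilon>1$. The idea is as follows. An
ordinary prime splits as $\fp\fp^*$ in the field $K$ of complex
multiplication. The field of $\fp$-division points has degree less than
$p$ over $K$ and is unramified at $\fp^*$, so its discriminant is at most
$(N_Ep)^p$. Its class number is at most roughly the square root of this,
which accounts for the constant $1/2$ (\S2). Up to a factor $p^4$, this
class number bounds the order of the $p$-Selmer group (\S3).

\medskip

Both steps are classical, and our only contribution is to observe that
together they prove Theorem \ref{main}. Descent over the field of
$\fp$-division points goes back to Coates and Wiles \cite{CW}, and its
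link with the class group is set out by Rubin \cite[\S6]{R}. The
comparison of class groups with Selmer classes that vanish above $p$ is
familiar from the theory of fine Selmer groups, for which see Coates and
Sujatha \cite{CS} and Lim and Murty \cite{LM}. Prasad and Shekhar
\cite{PS} use such a comparison in the opposite direction, to construct
ideal classes from Selmer classes. The closest use of Minkowski's bound
known to us is by Shekhar, Singh and Singh \cite[\S3]{SSS}, who estimate
Selmer groups for a fixed $p$ over varying subfields of cyclotomic fields.

\section{Class numbers of division fields}

We begin by fixing notation. Let $E$ be an elliptic curve over an
imaginary quadratic field $K$, with $\End_K(E)$ equal to the ring of
integers $\OK$, the identification being made through the action on an
invariant differential. For an ideal $\mathfrak a$ of $\OK$, let
$E_{\mathfrak a}$ be the subgroup of $E(\bar K)$ killed by $\mathfrak a$.
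Let $\psi_E$ be the Gr\"ossencharacter of $E/K$, and $\ff$ its conductor.
We use the following basic facts of complex multiplication (see
\cite[\S5]{R}).

\begin{itemize}
\item[(a)] $E$ has potential good reduction everywhere, and its bad primes
are the prime divisors of $\ff$.
\item[(b)] If $\alpha\in\OK$ and $\alpha\equiv 1 \bmod \ff$, then
$\psi_E(\alpha\OK)=\alpha$.
\item[(c)] $E_{\mathfrak a}\simeq\OK/\mathfrak a$ as an $\OK$-module. A
prime $v\nmid\ff\mathfrak a$ is unramified in the abelian extension
$K(E_{\mathfrak a})/K$, and its Artin symbol acts on $E_{\mathfrak a}$ as
multiplication by $\psi_E(v)$.
\end{itemize}

\noindent The discriminant and class number of a number field $L$ are
written $d_L$ and $h_L$. Let $p$ be a prime which splits in $K$ as
$p\OK=\fp\fp^*$, and put
$$
D=|d_K|\cdot N\ff,\qquad F=K(E_{\fp}),\qquad m=[F:K].
$$
As $E_\fp$ has order $p$, the degree $m$ divides $p-1$.

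\begin{thm}\label{class}
For $0<\epsilon\leq 1$, we have
$$
h_F\leq\left(4D\epsilon^{-2}\,p^{(1+\epsilon)/2}\right)^{p}.
$$
\end{thm}

We need two lemmas.

\begin{lem}\label{disc}
We have $|d_F|\leq (Dp)^m$.
\end{lem}
\begin{proof}
If $\alpha\in\OK$ and $\alpha\equiv 1\bmod\ff\fp$, then by (b) and (c) the
Artin symbol of $\alpha\OK$ acts on $E_\fp$ as multiplication by $\alpha$,
that is, trivially. Hence $F$ lies in the ray class field of $K$ modulo
$\ff\fp$. The relative discriminant $\mathfrak d$ of $F/K$ is the product
of the conductors of the $m$ characters of $\Gal(F/K)$
\cite[VII.11.9]{N}, and so it divides $(\ff\fp)^m$. Since $N\fp=p$, we
obtain $|d_F|=|d_K|^m\,N\mathfrak d\leq (Dp)^m$.
\end{proof}

The second lemma is a well-known consequence of Minkowski's bound and
Rankin's trick.

\begin{lem}\label{mink}
For every number field $L$ of degree $n$ and every $\epsilon>0$, we have
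$$
h_L\leq |d_L|^{(1+\epsilon)/2}\,(1+1/\epsilon)^n.
$$
\end{lem}
\begin{proof}
Put $s=1+\epsilon$. By Minkowski's bound \cite[I, \S6]{N}, each ideal
class of $L$ contains an integral ideal of norm at most $|d_L|^{1/2}$.
Summing over all non-zero integral ideals $\mathfrak a$ of $L$, we
therefore have
$$
h_L\,|d_L|^{-s/2}\leq\sum_{\mathfrak a}(N\mathfrak a)^{-s}
\leq\zeta(s)^n\leq(1+1/\epsilon)^n .
$$
The middle inequality is a comparison of Euler products: above a rational
prime $\ell$ there are at most $n$ primes of $L$, each of norm at least
$\ell$. The last one holds because
$\zeta(s)\leq 1+\int_1^\infty x^{-s}\,dx$.
\end{proof}

To prove Theorem \ref{class}, take $L=F$ and $n=2m$. The two lemmas give
$$
h_F\leq\left((Dp)^{(1+\epsilon)/2}\,(1+1/\epsilon)^2\right)^m,
$$
and it remains to note that $D^{(1+\epsilon)/2}\leq D$, that
$1+1/\epsilon\leq 2/\epsilon$, and that $m<p$. \qed

\section{Descent and the Tate-Shafarevich group}

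We keep the notation of \S2. If $E$ is defined over the number field $L$,
its $p$-Selmer group
$$
\Sel_p(E/L)=\Ker\Big(H^1(L,E_p)\to\prod_v H^1(L_v,E)\Big)
$$
lies in the usual exact sequence
\begin{equation}\label{kummer}
0\to E(L)/pE(L)\to\Sel_p(E/L)\to\sha(E/L)[p]\to 0 .
\end{equation}
Over $K$, the Galois module $E_p$ is the direct sum of $E_\fp$ and
$E_{\fp^*}$. Being an $\OK$-module, the Selmer group decomposes
accordingly:
\begin{equation}\label{split}
\Sel_p(E/K)=S_\fp\oplus S_{\fp^*},\qquad
S_\fp\subset H^1(K,E_\fp),\quad S_{\fp^*}\subset H^1(K,E_{\fp^*}).
\end{equation}

\begin{prop}\label{descent}
If $p\geq 5$ and $p$ is prime to $\ff$, then $\#S_\fp\leq p^4h_F$.
\end{prop}
\begin{proof}
At each finite place $v$ of $K$, an element of $S_\fp$ restricts to a
class in the image of $E(K_v)/pE(K_v)$ under the Kummer map. There are
three cases.

\smallskip
(i) If $v\nmid p\ff$, then $v$ is a good prime not dividing $p$, and such
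classes are unramified \cite[VIII.2.1, X.4.4]{S1}.

\smallskip
(ii) If $v\mid\ff$, the reduction is additive by (a), and the residue
characteristic $\ell$ differs from $p$. The points of $E(K_v)$ with
non-singular reduction then form a pro-$\ell$ subgroup of index at most
$4$ \cite[VII.2.1, VII.2.2, VII.6.1]{S1}. As $p\geq 5$, it follows that
$E(K_v)/pE(K_v)=0$.

\smallskip
(iii) If $v\mid p$, then $K_v=\Q_p$. The kernel of reduction is isomorphic
to $\Z_p$ \cite[IV.6.4, VII.2.2]{S1}, and the reduced curve has at most
$2p+1<p^2$ points over $\Fp$. Hence $E(K_v)/pE(K_v)$ has order at most
$p^2$.

\smallskip
Let $R$ consist of the classes in $S_\fp$ which restrict to zero at both
$\fp$ and $\fp^*$. By (iii), $R$ has index at most $p^4$ in $S_\fp$. By
(i) and (ii), every class in $R$ vanishes on every inertia group. This is
true with coefficients in $E_\fp$ as well as in $E_p$, because $E_\fp$ is
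a direct summand. Now $[F:K]$ is prime to $p$, so the restriction map
$$
H^1(K,E_\fp)\to H^1(F,E_\fp)=\Hom(\Gal(\bar K/F),E_\fp)
$$
is injective. It carries $R$ to homomorphisms which kill all inertia
groups. As $F$ has no real places, these factor through the Galois group
of the Hilbert class field of $F$, which is isomorphic to the class group
$\Cl(F)$. Thus $\#R\leq\#\Hom(\Cl(F),\Z/p\Z)\leq h_F$.
\end{proof}

\begin{thm}\label{overK}
Let $0<\epsilon\leq 1$. If $p$ splits in $K$ and
$p\geq(16D/\epsilon^2)^{2/\epsilon}$, then
$$
\dim_{\Fp}S_\fp\leq(1/2+\epsilon)p .
$$
\end{thm}
\begin{proof}
The hypothesis says that $16D\epsilon^{-2}\leq p^{\epsilon/2}$. In
particular $p>16D$, so Proposition \ref{descent} applies, and
$p^4\leq 4^p$. Theorem \ref{class} now gives
$$
\#S_\fp\leq 4^p\,h_F\leq
\left(16D\epsilon^{-2}\,p^{(1+\epsilon)/2}\right)^p
\leq p^{(1/2+\epsilon)p},
$$
as required.
\end{proof}

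\noindent By the $\fp$-component of \eqref{kummer}, the dimension of
$S_\fp$ is at least the $\OK$-rank of $E(K)$ plus the $\Z_p$-corank of the
$\fp$-primary part of $\sha(E/K)$. Theorem \ref{overK} therefore also
contains \cite[Theorem 3.2]{CLS2}, the version of Theorem \ref{main} for
curves over $K$.

\medskip

It remains to deduce Theorem \ref{strong}. Let $E/\Q$, $\epsilon$ and $p$
be as in that theorem, and let $K$ be the field of complex multiplication.
By \eqref{kummer}, it is enough to show that $\Sel_p(E/\Q)$ has dimension
at most $(1/2+\epsilon)p$.

We first make the usual reduction to the maximal order. The endomorphism
ring of $E$ over $\bar\Q$ is $\Z+b\OK$ with $b\in\{1,2,3\}$
\cite[App.~A, \S3]{S2}. The points killed by $b\OK$ form a
$\Gal(\bar\Q/\Q)$-stable subgroup of order dividing $b^2$. If
$E(\C)=\C/\Lambda$, the quotient of $E$ by this subgroup has lattice
$\{z\in\C: zb\OK\subset\Lambda\}$, which is an $\OK$-module. A
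$\Q$-isogeny of degree prime to $p$ preserves $\Sel_p(E/\Q)$, the
conductor, and good ordinary reduction at $p$. We may thus assume that
$\End_K(E)=\OK$. By Deuring's criterion, the ordinary prime $p$ splits in
$K$ \cite[Ch.~13, \S4]{L}. Also $D=N_E$, by the classical conductor
formula $N_E=|d_K|\cdot N\ff$, which is needed only to express the
constant in terms of $N_E$.

As $p$ is odd, restriction embeds $\Sel_p(E/\Q)$ in the subgroup of
$\Sel_p(E/K)$ fixed by complex conjugation $\tau$. We have
$\tau(\alpha P)=\bar\alpha\,\tau(P)$ for $\alpha\in\OK$ and
$P\in E(\bar\Q)$, so $\tau$ interchanges the two summands in
\eqref{split}. A class fixed by $\tau$ is therefore equal to $x+\tau x$,
where $x$ is its component in $S_\fp$. Hence $\Sel_p(E/\Q)$ embeds in
$S_\fp$, and Theorem \ref{overK} gives the required bound. This proves
Theorem \ref{strong}, and with it Theorem \ref{main}. \qed

\end{document}
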